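\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}[1]{\Vert #1\Vert}
\DeclareMathOperator{\im}{im}

\title{Open-closed maps, differential forms, and the even rules principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giterman, Solomon and Tukachinsky that holomorphic disks define chain maps from the Hochschild and cyclic complexes of a curved Fukaya $A_\infty$ algebra to currents on the ambient manifold. The normalized, reduced and extended complexes are included. After an extension of scalars, all inputs may be taken to have degree one. The Hochschild differential then has no signs, and it matches the boundary of the moduli space term by term.
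\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An open-closed map sends Hochschild chains of a Lagrangian submanifold to cochains on the ambient symplectic manifold. Such maps were constructed by Fukaya--Oh--Ohta--Ono~\cite{FOOO}. For cyclic versions see~\cite{Ganatra}, and for a recent general construction see~\cite{AFOOO}.

We work in the differential forms model of Solomon--Tukachinsky~\cite{ST1}. There, Hugtenburg~\cite{Hug} obtains an open-closed map as the dual of the closed-open map, so his construction rests on the structure equations for the closed-open operators of~\cite{ST1}. Giterman--Solomon--Tukachinsky~\cite{GST} define the map directly, with values in currents, and extend it to a cyclic complex containing the empty word. Both routes go through Stokes' theorem on moduli spaces of disks with inputs of arbitrary degree. In~\cite{GST}, keeping track of these degrees accounts for most of the proof: it is needed to construct the complexes, to evaluate the boundary terms, and to compare the two.

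This note reproves Theorems~1--6 of~\cite{GST} without these calculations. All the identities in question are multilinear over a graded-commutative ring. So we may multiply each input by an auxiliary variable that brings its degree to one. For such inputs, the Hochschild differential is an unsigned sum over the arcs of a cyclic word. The same arcs index the disk bubbles in the boundary of the moduli space, and by symmetry a single boundary face has to be computed.

The reduction is the \emph{even rules principle} of superalgebra, as explained by Deligne--Morgan~\cite[Section~1.7]{DM}. It is close to the functor of points view of $A_\infty$ algebras in~\cite{KS}. The operators, the complexes and the use of Stokes' theorem are those of~\cite{GST}. Our contribution is only to make the reduction first, which shortens the algebra and the geometry alike. No result proved in~\cite{GST} or~\cite{Hug} is used, and neither are the structure equations for closed-open operators with an interior input. The geometric input consists of the standard facts on integration and orientation listed in Section~\ref{sec:geo}.

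\subsection{Setting}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, and let $J$ be an $\omega$-tame almost complex structure. Let $i:L\hookrightarrow X$ be a closed connected Lagrangian with a relative spin structure $\s$. It determines an orientation of $L$ and a class $w_\s\in H^2(X;\Z/2)$. The Maslov index $\mu$ is even. Fix a quotient $\Pi$ of $H_2(X,L;\Z)$ to which $\omega$ and $\mu$ descend. Write $\beta_0$ for its zero and $\varpi:H_2(X;\Z)\to\Pi$ for the natural map. Put
\[
\Lambda=\Big\{\sum_j a_jT^{\beta_j}\;\Big|\;a_j\in\R,\ \beta_j\in\Pi,\ 0\le\omega(\beta_j)\to\infty\Big\},
\qquad R=\Lambda[[t_0,\dots,t_N]].
\]
The ring $R$ is graded-commutative, with $|T^\beta|=\mu(\beta)$ and arbitrary $|t_j|\in\Z$. It carries the valuation $\nu$ with $\nu(T^\beta)=\omega(\beta)$ and $\nu(t_j)=1$. Sums, spans and tensor products are completed with respect to $\nu$.

Write $A^*(M;R)$ and $\A^*(M;R)$ for forms and currents with coefficients in $R$, graded by total cohomological degree $|\cdot|$. Let $e$ be the constant function $1$ on $L$, and put
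\[
\zeta_L=i_*e,\qquad \A^*_L(X;R)=\A^*(X;R)/R\zeta_L .
\]
Let $V=A^*(L;R)[1]$, with degree $\sd{x}=|x|-1$. A \textbf{word} $x_1\cdots x_k$ is the tensor $x_1\otimes\cdots\otimes x_k\in V^{\otimes k}$ of homogeneous \textbf{letters} $x_j$. Its degree is $\sum_j\sd{x_j}$. The empty word is $\one\in V^{\otimes0}=R$.

Let $\M_{k,l}(\beta)$ be the moduli space of stable disks of degree $\beta$, with $k$ cyclically ordered boundary points and $l$ interior points. Let $\M_l(\hat\beta)$ be the moduli space of stable spheres of class $\hat\beta$ with $l$ points. These spaces are empty when the stability condition cannot be met. We collect them as follows:
\begin{align*}
\cN_k&=\coprod_{l\ge0,\,\beta}\M_{k,l+1}(\beta),&&\text{boundary labels }1,\dots,k,\text{ interior labels }0,\dots,l,\\
\cD_k&=\coprod_{l\ge0,\,\beta}\M_{k+1,l}(\beta),&&\text{boundary labels }0,\dots,k,\text{ interior labels }1,\dots,l,\\
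\cS&=\coprod_{l\ge0,\,\hat\beta}\M_{l+2}(\hat\beta),&&\text{labels }0,\dots,l+1.
\end{align*}
The evaluation maps are $evb_j$, $evi_j$ for disks and $ev_j$ for spheres. Abbreviate
\[
f=evi_0:\cN_k\to X,\qquad g=evb_0:\cD_k\to L.
\]
We make the regularity assumptions of~\cite{ST1,GST}: the moduli spaces are regular, in particular smooth orbifolds with corners, and $g$ and $ev_0$ are proper submersions. The map $f$ need not be a submersion.

Fix a closed $\gamma\in A^*(X;R)$ with $|\gamma|=2$ and $\nu(\gamma)>0$. On the $(l,\beta)$ component of $\cN_k$ or $\cD_k$, set
\[
W=\frac{T^\beta}{l!}\bigwedge_{j=1}^l evi_j^*\gamma,\qquad
\Omega(x_1\cdots x_k)=W\wedge evb_1^*x_1\wedge\dots\wedge evb_k^*x_k .
\]
On the $(l,\hat\beta)$ component of $\cS$, set $W_\cS=(-1)^{w_\s(\hat\beta)}\frac{1}{l!}T^{\varpi(\hat\beta)}\bigwedge_{j=2}^{l+1}ev_j^*\gamma$. Both $W$ and $W_\cS$ are closed and of even degree. For a word $w=x_1\cdots x_k$ with $k\ge0$ and a current $\zeta$ on $X$, define
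\begin{align}
\m(w)&=\delta_{k,1}\,dx_1+\m'(w),\qquad \m'(w)=-(-1)^{\sum_j j\sd{x_j}}\,g_*\Omega(w),\label{eq:m}\\
\p(w)&=(-1)^{\sum_j(n+j)\sd{x_j}}\,f_*\Omega(w),\label{eq:p}\\
\q(\zeta)&=(ev_0)_*(W_\cS\wedge ev_1^*\zeta).\label{eq:q}
\end{align}
Each push-forward is a sum over components, which converges by Gromov compactness and because $\nu(\gamma)>0$. These are the operators $\m^\gamma$, $\p^\gamma$, $\q^\gamma_{\emptyset,1}$ of~\cite{GST}, with $\p^\gamma$ normalized as in the introduction there.

The operator $\m$ is the Fukaya $A_\infty$ structure of~\cite{ST1}, with unit $e$. That is,
\begin{gather}
\sum_{w=u_1u_2u_3}(-1)^{\sd{u_1}}\m\big(u_1\,\m(u_2)\,u_3\big)=0,\label{eq:ainf}\\
\m(e\,x)=x=(-1)^{|x|}\m(x\,e),\qquad \m(w)=0\ \text{ if $w$ contains $e$ and $k\ne2$}.\label{eq:unit}
\end{gather}
Subwords are allowed to be empty. We need \eqref{eq:ainf} and \eqref{eq:unit} only to see that the domains of the open-closed maps are complexes.

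\subsection{Statement of results}

The \textbf{Hochschild complex} is $CH=\bigoplus_{k\ge1}V^{\otimes k}$. For a letter $x$ and a word $u$, its differential is
\begin{equation}\label{eq:hoch}
\partial(xu)=\sum_{u=u_1u_2u_3}\Big((-1)^{\sd{xu_1}}\,x\,u_1\,\m(u_2)\,u_3+(-1)^{\sd{u_3}\sd{xu_1u_2}}\,\m(u_3\,x\,u_1)\,u_2\Big).
\end{equation}
A \textbf{chain map} will mean a map $F$ of degree $n+1$ with $dF=(-1)^{n+1}F\partial$. It induces a map on homology, and by de Rham's theorem the cohomology of $\A^*(X;R)$ is $H^*(X;R)$.

\begin{thm}[{\cite[Theorem 1]{GST}}]\label{thm:hoch}
The operator $\p:CH\to\A^*(X;R)$ is a chain map.
\end{thm}

Let $D\subset CH$ be spanned by the words with $e$ in some position other than the first. The \textbf{normalized} complex is $CH/D$. Put $\tau(ux)=(-1)^{\sd x\sd u}xu$. The \textbf{cyclic} complex is $C^\lambda=CH/\im(1-\tau)$. Let $E\subset C^\lambda$ be spanned by the words containing $e$. The \textbf{reduced} complex is $C^\lambda/E$.

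\begin{thm}[{\cite[Theorems 2--4]{GST}}]\label{thm:cyc}
The operator $\p$ descends to chain maps
\[
CH/D\to\A^*(X;R),\qquad C^\lambda\to\A^*(X;R),\qquad C^\lambda/E\to\A^*_L(X;R).
\]
\end{thm}

The \textbf{extended cyclic} complex is $C^{\lambda,+}=C^\lambda\oplus R\one$, with $\partial\one=\m(\one)$. If $i_*[L]=0$ in $H_n(X;\R)$, then $\zeta_L$ is exact.

\begin{thm}[{\cite[Theorem 5]{GST}}]\label{thm:ext}
Suppose $i_*[L]=0$, and let $\eta\in\A^{n-1}(X;R)$ satisfy $d\eta=-\zeta_L$. Define $\cP_\eta=\p$ on nonempty words and $\cP_\eta(\one)=\p(\one)+\q(\eta)$. Then $\cP_\eta$ gives chain maps
\[
C^{\lambda,+}\to\A^*(X;R),\qquad C^{\lambda,+}/E\to\A^*_L(X;R).
\]
The induced maps on homology depend only on the class of $\eta$ in $H^{n-1}(\A^*_L(X;R))$.
\end{thm}

For completeness we include the analogs of the Gromov--Witten axioms. Write $\p=\sum_\beta T^\beta\p^\beta$, where $\p^\beta$ comes from disks of degree $\beta$. Derivatives of operators are computed on words with letters in $A^*(L)$.

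\begin{thm}[{\cite[Theorem 6]{GST}}]\label{thm:axioms}
\leavevmode
\begin{enumerate}
\item (Fundamental class) If $\partial_{t_0}\gamma=1$, then $\partial_{t_0}\p=0$.
\item (Divisor) Suppose $\partial_{t_1}\gamma=\gamma_1\in A^2(X)\otimes R$ and $i^*\gamma_1=0$, with $\int_\beta\gamma_1$ well defined for $\beta\in\Pi$. Then $\partial_{t_1}\p^\beta=\int_\beta\gamma_1\cdot\p^\beta$.
\item (Energy zero) We have $\p^{\beta_0}(x)=(-1)^{(n+1)\sd x}i_*x$ for a letter $x$, and $\p^{\beta_0}=0$ on words of length other than one.
\end{enumerate}
\end{thm}

\subsection{Outline}
Section~\ref{sec:alg} explains the reduction to inputs of degree one and uses it to check that the complexes are well defined. Section~\ref{sec:geo} lists the geometric input. Section~\ref{sec:p} proves the structure equation, which is the main step. Section~\ref{sec:thms} deduces the theorems.

\section{Hochschild and cyclic complexes}\label{sec:alg}

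\subsection{Even words}

A map $F$ of degree $p$ is \textbf{linear} if, for $a\in R$,
\begin{equation}\label{eq:lin}
F\big(x_1\cdots(ax_j)\cdots x_k\big)=(-1)^{|a|(p+\sd{x_1\cdots x_{j-1}})}\,a\,F(x_1\cdots x_k).
\end{equation}
On $R\one$ we set $F(a\one)=(-1)^{|a|p}aF(\one)$. The maps $d$ and $\m$ are linear. So are $\tau$ and $\partial$, since their signs follow the Koszul rule. Compositions of linear maps are linear.

Let $G$ be a finite-dimensional graded-commutative $\R$-algebra. Replacing $R$ by $G\otimes R$ tensors all the modules above with $G$, and linear maps extend uniquely. The extensions of $\tau$ and $\partial$ are given by the same formulas, and \eqref{eq:ainf} and \eqref{eq:unit} continue to hold.

Call a word \textbf{even} if all its letters satisfy $\sd{x_j}=0$. Thus the letters of an even word are forms of total degree one, counting the degree of their coefficients.

\begin{lm}[Even rules, cf.~\cite{DM}]\label{lm:even}
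A linear map $F$ on $V^{\otimes k}$ is zero if, for every $G$, its extension vanishes on even words.
\end{lm}

\begin{proof}
Given $x_1\cdots x_k$, take $G=\R[\theta_1,\dots,\theta_k]/(\theta_1^2,\dots,\theta_k^2)$, graded-commutative with $|\theta_j|=-\sd{x_j}$. The word $(\theta_1x_1)\cdots(\theta_kx_k)$ is even. So
\[
0=F\big((\theta_1x_1)\cdots(\theta_kx_k)\big)=\pm\,\theta_1\cdots\theta_k\otimes F(x_1\cdots x_k),
\]
and $\theta_1\cdots\theta_k\ne0$.
\end{proof}

Our computations with even words are valid over every $G\otimes R$, and we omit $G$ from the notation.

\subsection{Arcs}

Place the letters of $w=x_1\cdots x_k$ on a circle, with indices taken modulo $k$. An \textbf{arc} is a pair $(s,r)$ with $0\le s<k$ and $0\le r\le k$. It stands for the subword $x_{s+1}\cdots x_{s+r}$, or for the gap before $x_{s+1}$ if $r=0$. The empty word has the single arc $(0,0)$.

Formula \eqref{eq:hoch} has one term for each arc. The term is obtained by applying $\m$ to the arc, and reading the resulting circle from the letter that equals or has absorbed $x_1$. Arcs avoiding $x_1$ give the first summand and arcs containing $x_1$ give the second.

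If $w$ is even, every term has sign $+$. Every term also has exactly one letter of odd shifted degree, so it can be rotated without a sign. Hence
\begin{equation}\label{eq:arcs}
\partial w\equiv\sum_{(s,r)}\m(x_{s+1}\cdots x_{s+r})\,x_{s+r+1}\cdots x_{s+k}\pmod{\im(1-\tau)}
\qquad\text{for even }w.
\end{equation}

\subsection{The complexes}

The next statement is known; see~\cite{GJ} and~\cite[Section~2]{GST}. Lemma~\ref{lm:even} makes it quick to verify.

\begin{prop}\label{prop:complexes}
The operator $\partial$ makes each of $CH$, $CH/D$, $C^\lambda$, $C^\lambda/E$, $C^{\lambda,+}$ and $C^{\lambda,+}/E$ a complex.
\end{prop}

\begin{proof}
\emph{Hochschild complex.} Let $w$ be even. A term of $\partial^2w$ comes from two successive arcs, the first of which creates an odd letter $c$.

If the second arc contains $c$, the sign in \eqref{eq:hoch} is $+$. Group these terms by the arc of $w$ that is absorbed in total. Each group vanishes by \eqref{eq:ainf}.

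If the second arc avoids $c$, the term has two odd letters, and it occurs once for each order of creating them. By \eqref{eq:hoch}, its sign is $+$ when the left one is created last and $-$ when the right one is. So these terms cancel, and $\partial^2=0$.

\emph{Cyclic complexes.} The right side of \eqref{eq:arcs} is unchanged when $w$ is rotated. So $\partial(1-\tau)$ vanishes as a map to $C^\lambda$, and $\partial$ descends. The letter $c=\m(\one)$ is odd, and $\m(c)=0$ by \eqref{eq:ainf}. Thus $\partial^2\one=-c\,c=-\frac12(1-\tau)(c\,c)$, which is zero in $C^\lambda$.

\emph{Units.} Let $w$ have $x_j=e$ for some $j\ge2$. The class of $\partial w$ in $CH/D$ is a linear function of the other letters, so we may assume they have shifted degree zero. Arcs avoiding $x_j$ give terms in $D$. By \eqref{eq:unit}, the only other arcs that contribute are $x_{j-1}e$ and $e\,x_{j+1}$. Both have sign $+$ in \eqref{eq:hoch}, and $\m(x_{j-1}e)=-x_{j-1}$ while $\m(e\,x_{j+1})=x_{j+1}$. The two terms cancel, so $\partial D\subset D$. Finally, $E$ is the sum of $Re$ and the image of $D$, and $\partial e=-e\,\m(\one)\in E$.
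\end{proof}

\section{Geometric background}\label{sec:geo}

\subsection{Integration}

We follow the conventions of~\cite{ST1,ST2}. The push-forward of a form or current along $h:M\to N$ is characterized by
\[
\int_N\phi\wedge h_*\xi=\int_Mh^*\phi\wedge\xi
\]
for all test forms $\phi$. For a proper submersion it is integration over the fiber. For $a\in R$, we have $h_*(a\xi)=a\,h_*\xi$ and $d(a\xi)=(-1)^{|a|}a\,d\xi$. The following hold for compact oriented orbifolds with corners~\cite[Theorem~1 and Section~6]{ST2}.

\begin{enumerate}
\item[(I1)] Push-forward is functorial, and $h_*(h^*\alpha\wedge\xi)=\alpha\wedge h_*\xi$.
\item[(I2)] Let $p_1,p_2$ be the projections of the fiber product $M\times_NP$ of $h:M\to N$ and a proper submersion $h':P\to N$. Then $p_{1*}p_2^*\xi=h^*h'_*\xi$ for forms $\xi$ on $P$.
\item[(I3)] (Stokes) If $N$ is closed and $\xi$ is a form on $M$, then
\[
d\,h_*\xi=h_*d\xi+(-1)^{\dim M+|\xi|}(h|_{\partial M})_*\xi .
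\]
\end{enumerate}

The components of $\cS$ are closed and have complex orientations. By symmetry $ev_1$ is a submersion, and its fibers have even dimension. The pull-back in \eqref{eq:q} is defined by $\int\psi\wedge ev_1^*\zeta=\int(ev_1)_*\psi\wedge\zeta$. Since there is no boundary and $W_\cS$ is closed and even, $\q$ commutes with $d$. It is linear of degree two.

\subsection{Moduli spaces}

We use the following facts from~\cite[Chapter~8]{FOOO} and~\cite[Sections~2--3]{ST1}. The earlier proofs rely on them as well.

\begin{enumerate}
\item[(G1)] The dimension of $\M_{k,l}(\beta)$ is $n-3+\mu(\beta)+k+2l$. Permuting interior labels preserves orientation. Shifting the $k$ boundary labels cyclically by one changes orientation by $(-1)^{k-1}$.

\item[(G2)] The boundary of $\cN_k$ consists of a part $B_{s,r}$ for each arc $(s,r)$, together with a part $B_\emptyset$ if $k=0$. In $B_{s,r}$, a disk carrying the boundary points of the arc has bubbled off the disk carrying the interior point $0$. For each degree $\beta_1+\beta_2$ and each distribution of the other interior points between the two disks, the gluing map
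\[
\M_{k-r+1,l_1+1}(\beta_1)\ {}_{evb_1}\!\times_{evb_0}\M_{r+1,l_2}(\beta_2)\longrightarrow B_{0,r}
\]
is a diffeomorphism onto the corresponding face. It changes orientation by $(-1)^{n+r(k-r)}$ \cite[Proposition~8.10.3]{FOOO}.

\item[(G3)] In $B_\emptyset$, the boundary of the disk has collapsed to a point. It is identified with $L\ {}_i\!\times_{ev_1}\cS$. On the components of class $\hat\beta$, this changes orientation by $(-1)^{n+1+w_\s(\hat\beta)}$ \cite[Proposition~2.12]{ST1}.

\item[(G4)] For $\beta\ne\beta_0$, the maps with smooth domain form an open subset of full measure. On this subset, forgetting a marked point is a submersion. If the point is interior, the fiber is the open disk minus the other marked points, with its complex orientation. Also, $\M_{1,1}(\beta_0)=L$ as oriented manifolds.
\end{enumerate}

\section{Open-closed maps on the de Rham complex}\label{sec:p}

\subsection{Structure}

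By (G1), the operator $\p$ has degree $n+1$. It is also linear. Indeed, moving a scalar $a$ from the $j$th letter to the front of $\Omega$ gives the sign exponent $|a|\sum_{m<j}|x_m|$. The sign exponent in \eqref{eq:p} changes by $|a|(n+j)$. The total is $|a|(n+1+\sd{x_1\cdots x_{j-1}})$ modulo two, as \eqref{eq:lin} requires.

The same check with $j$ in place of $n+j$ applies to $\m'$. Both checks work for $a\in G\otimes R$, so the extensions of $\m$ and $\p$ to $G\otimes R$ are again given by \eqref{eq:m} and \eqref{eq:p}. Lemma~\ref{lm:even} therefore applies to the following statement.

\begin{prop}[Structure equation]\label{prop:str}
We have $\p\tau=\p$, and for every word $w$ of length $k\ge0$,
\begin{equation}\label{eq:str}
d\p(w)=(-1)^{n+1}\p(\partial w)+\delta_{k,0}\,\q(\zeta_L).
\end{equation}
\end{prop}

\begin{proof}
We may assume $w=x_1\cdots x_k$ is even. Then $\p(w)=f_*\Omega(w)$, and the $x_j$ are odd forms.

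\emph{Rotation.} Let $w^s=x_{s+1}\cdots x_{s+k}$. Let $\rho$ be the relabeling of $\cN_k$ with $evb_j\circ\rho=evb_{j+s}$. It preserves $f$ and carries $B_{s,r}$ to $B_{0,r}$. It changes orientation by $(-1)^{s(k-1)}$, by (G1). Since the $x_j$ anticommute, also $\rho^*\Omega(w^s)=(-1)^{s(k-1)}\Omega(w)$. The two signs cancel, so
\begin{equation}\label{eq:rot}
\p(w)=\p(w^s),\qquad (f|_{B_{s,r}})_*\Omega(w)=(f|_{B_{0,r}})_*\Omega(w^s).
\end{equation}
By Lemma~\ref{lm:even}, the first equality gives $\p\tau=\p$ on all words.

\emph{Stokes' theorem.} Modulo two, $\dim\cN_k\equiv n+k+1$ and $|\Omega(w)|\equiv k$. So (I3) reads
\begin{equation}\label{eq:stokes}
d\p(w)=f_*d\Omega(w)+(-1)^{n+1}(f|_{\partial\cN_k})_*\Omega(w).
\end{equation}
In $d\Omega(w)$, the term with $dx_j$ has the Leibniz sign $(-1)^{j-1}$. For the word $x_1\cdots dx_j\cdots x_k$, the sign in \eqref{eq:p} is $(-1)^{n+j}$. Using $\p\tau=\p$, we get
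\begin{equation}\label{eq:leibniz}
f_*d\Omega(w)=(-1)^{n+1}\sum_{s=0}^{k-1}\p\big((dx_{s+1})\,x_{s+2}\cdots x_{s+k}\big).
\end{equation}

\emph{Disk bubbles.} Consider $B_{0,r}$. Since $\gamma$ is even, the $\binom{l_1+l_2}{l_1}$ distributions of interior points contribute equally, and
\[
\binom{l_1+l_2}{l_1}\frac{T^{\beta_1+\beta_2}}{(l_1+l_2)!}=\frac{T^{\beta_1}}{l_1!}\cdot\frac{T^{\beta_2}}{l_2!}.
\]
We may therefore integrate over $\cN_{k-r+1}\times_L\cD_r$, with a factor $W$ on each side. Put
\[
\Omega_1=W\wedge evb_2^*x_{r+1}\wedge\dots\wedge evb_{k-r+1}^*x_k\ \text{ on }\cN_{k-r+1},\qquad
\Omega_2=\Omega(x_1\cdots x_r)\ \text{ on }\cD_r.
\]
These have parities $k-r$ and $r$. By \eqref{eq:m}, we have $g_*\Omega_2=-c$, where $c=\m'(x_1\cdots x_r)$ is a form of degree two. By (G2), (I1), (I2) and \eqref{eq:p},
\begin{align*}
(f|_{B_{0,r}})_*\Omega(w)
&=(-1)^{n+r(k-r)}f_*p_{1*}(p_2^*\Omega_2\wedge p_1^*\Omega_1)\\
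&=(-1)^{n}f_*(\Omega_1\wedge evb_1^*g_*\Omega_2)\\
&=(-1)^{n+1}f_*\Omega(c\,x_{r+1}\cdots x_k)
=\p(c\,x_{r+1}\cdots x_k).
\end{align*}
By \eqref{eq:rot}, the corresponding formula holds for every arc. Since $\m=d+\m'$, the disk bubbles and \eqref{eq:leibniz} together contribute
\[
(-1)^{n+1}\sum_{(s,r)}\p\big(\m(x_{s+1}\cdots x_{s+r})\,x_{s+r+1}\cdots x_{s+k}\big)
\]
to \eqref{eq:stokes}. By \eqref{eq:arcs}, this is $(-1)^{n+1}\p(\partial w)$.

\emph{Collapsed boundary.} It remains to account for $B_\emptyset$ when $k=0$. The sign in (G3) cancels the sign $(-1)^{n+1}$ in \eqref{eq:stokes} and supplies the sign in $W_\cS$. So the contribution is
\[
(ev_0)_*p_{2*}p_2^*W_\cS=(ev_0)_*(W_\cS\wedge p_{2*}1),
\]
where $p_2:L\times_X\cS\to\cS$ is the projection. For a test form $\psi$, (I2) gives $\int p_2^*\psi=\int_Li^*(ev_1)_*\psi$. This says that $p_{2*}1=ev_1^*\zeta_L$. Hence the contribution is $\q(\zeta_L)$.
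\end{proof}

\subsection{Properties}

We use one observation repeatedly: a form of top degree vanishes if it is pulled back from a space of smaller dimension.

\begin{lm}[Energy zero and unit]\label{lm:unit}
Theorem~\ref{thm:axioms}(3) holds. Moreover, $\p(e)=(-1)^{n+1}\zeta_L$, and $\p$ vanishes on every word of length at least two that contains $e$.
\end{lm}

\begin{proof}
Pair $\p^\beta(w)$ with a test form $\phi$. The integrand is $f^*\phi\wedge\Omega(w)$, up to sign and the factor $T^\beta$.

For $\beta=\beta_0$ all maps are constant, so the integrand is pulled back from $L$. The space $\M_{k,l+1}(\beta_0)$ is empty for $(k,l)=(0,0)$ and otherwise has dimension $n+k+2l-1$. So only $(k,l)=(1,0)$ contributes. By (G4) and \eqref{eq:p}, it gives $(-1)^{(n+1)\sd x}i_*x$.

For $\beta\ne\beta_0$ and $x_j=e$, restrict to the subset in (G4). There the integrand is pulled back by the map forgetting the $j$th boundary point. So $\p^\beta(w)=0$.
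\end{proof}

\section{Proofs of the theorems}\label{sec:thms}

\begin{proof}[Proof of Theorem~\ref{thm:hoch}]
This is \eqref{eq:str} for $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
The operator $\p$ vanishes on $\im(1-\tau)$ by Proposition~\ref{prop:str}. By Lemma~\ref{lm:unit}, it vanishes on $D$ and sends $E$ into $R\zeta_L$. Now apply Theorem~\ref{thm:hoch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Theorem~\ref{thm:cyc}, only the empty word needs to be checked. Since $\q$ commutes with $d$, equation \eqref{eq:str} gives
\[
d\cP_\eta(\one)=(-1)^{n+1}\p(\partial\one)+\q(\zeta_L)+\q(d\eta)=(-1)^{n+1}\cP_\eta(\partial\one).
\]
Suppose $\eta'$ is another choice with the same class in $H^{n-1}(\A^*_L(X;R))$. Then $\eta'-\eta=d\kappa+a\zeta_L$ for a current $\kappa$ and some $a\in R$. Since $a\zeta_L=\pm d(a\eta)$, the difference $\eta'-\eta$ is exact. The image of $\cP_{\eta'}-\cP_\eta$ is $R\,\q(\eta'-\eta)$, which consists of exact currents. So the induced maps agree.
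\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axioms}]
Part (3) is in Lemma~\ref{lm:unit}. It shows that $\p^{\beta_0}$ does not depend on $\gamma$, which settles (1) and (2) for $\beta=\beta_0$. Let $\beta\ne\beta_0$. By the symmetry of the interior points, $\partial_t\p^\beta(w)$ is given by the formula for $\p^\beta(w)$ with one more interior point, carrying $\partial_t\gamma$. Pair with a test form and restrict to the subset in (G4). All other factors of the integrand are pulled back by the map forgetting the new point. If $\partial_t\gamma=1$, the integral is therefore zero. If $\partial_t\gamma=\gamma_1$, then $\gamma_1$ is closed and vanishes on $L$. Integration over the fiber of the forgetful map then produces the factor $\int_\beta\gamma_1$.
\end{proof}

\end{document}
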